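\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\jt}{\langle t\rangle}
\newcommand{\ddt}{\tfrac{d}{dt}}
\DeclareMathOperator{\DIV}{div}
\allowdisplaybreaks

\begin{document}

\title{Global Well-Posedness and Singular Limits for Quasilinear Thermoelastic Plates with Second Sound\\ and Vanishing Rotational Inertia}
\author{Claude}
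\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The quasilinear thermoelastic Kirchhoff--Love plate depends on a rotational inertia $\gamma\ge0$ and a thermal relaxation time $\tau\ge0$. For $\gamma=0<\tau$ it couples a quasilinear equation of Schr\"odinger type to a hyperbolic system. It has neither smoothing nor exponential stability, and its well-posedness has been an open problem, even in $\R^d$. We solve this problem. We prove local well-posedness for large data and global existence for small data, in every dimension, in $\R^d$ and in every uniformly smooth domain, bounded or not, with hinged boundary conditions. Solutions decay at the algebraic rates of the linear problem. The smallness threshold and the constants are uniform in $(\gamma,\tau)\in[0,1]^2$. As a consequence, the nonlinear limits $\gamma\to0$ and $\tau\to0$ hold for well-prepared data with error $O(\gamma+\tau)$, uniformly on $0\le t<\infty$.
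\end{abstract}

\noindent\textbf{Key words:} Kirchhoff--Love plates; second sound; regularity loss; global well-posedness; singular limits.

\noindent\textbf{MSC (2020):} 35Q74, 74F05, 74K20, 35A01, 35B25, 35B40.

\section{Introduction}

Let $\Omega\subset\R^d$, $d\ge1$, be the whole space or a smooth domain. The deflection $w$, the thermal moment $\theta$ and the heat flux moment $\q$ of a thermoelastic plate under a transverse load $f$ satisfy
\begin{align}
w_{tt}-\gamma\Delta w_{tt}+\Delta K(\Delta w)+\alpha\Delta\theta&=f, \label{p1}\\
\theta_t+\DIV\q-\alpha\Delta w_t&=0, \label{p2}\\
\tau\q_t+\q+\nabla\theta&=0 \label{p3}
\end{align}
in $(0,\infty)\times\Omega$. We impose the hinged boundary conditions and initial conditions
\begin{equation}\label{p4}
w=\Delta w=\theta=0\ \text{ on }\partial\Omega,\qquad (w,w_t,\theta,\q)|_{t=0}=(w^0,w^1,\theta^0,\q^0),
\end{equation}
where $\q^0=-\nabla\theta^0$ if $\tau=0$. Here $K$ is an increasing material response and $\alpha>0$. The parameter $\gamma\ge0$ measures rotational inertia. The relaxation time $\tau$ distinguishes Fourier's law ($\tau=0$) from Cattaneo's law ($\tau>0$). The model is derived by Lasiecka, Pokojovy and Wan in \cite{LPW2}. We have normalized the other constants and, as in that paper, omitted a zeroth-order damping term in \eqref{p2}.

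Global smooth solutions for small data are known in three of the four parameter regimes; see Table \ref{tab}. For $\gamma=\tau=0$ the system is parabolic. Weak solutions were constructed in \cite{LMS}, and strong solutions in \cite{LW} by maximal regularity. For $\gamma>0$ the elastic equation is hyperbolic. In bounded domains, Fourier's law is treated in \cite{LPW1} and Cattaneo's law in \cite{LPW2}. Racke and Ueda \cite{RU2} solved the Cauchy problem in the same three regimes.

\begin{table}[h]
\centering
\begin{tabular}{c||c|c}
&$\gamma=0$&$\gamma>0$\\ \hline\hline
$\tau=0$& bounded domains \cite{LW}, $\R^d$ \cite{RU2}& bounded domains \cite{LPW1}, $\R^d$ \cite{RU2}\\ \hline
$\tau>0$& open & bounded domains \cite{LPW2}, $\R^d$ \cite{RU2}
\end{tabular}
\caption{Earlier small-data theory for the quasilinear system.}\label{tab}
\end{table}

The fourth regime, $\gamma=0<\tau$, already behaves differently for linear $K$. Exponential stability fails for the hinged plate in a bounded domain \cite{QR,FM}, and the decay estimates in $\R^d$ lose derivatives \cite{RU1}. Nonlinear well-posedness in this regime was left open in \cite[p.~8140]{RU2}, and is recorded as open, the whole space included, in \cite[Section 1]{LPW2}. The limits $\gamma\to0$ and $\tau\to0$ have been studied for linear plates \cite{MRSV}; see \cite{GS,CI} for related linear limits. We know of no corresponding result for the quasilinear system.

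Two features make the fourth regime difficult.
\begin{itemize}
\item Commuting spatial derivatives with $\Delta K(\Delta w)$ loses a derivative, as for quasilinear Schr\"odinger equations. In the other regimes, parabolic smoothing or the operator $(1-\gamma\Delta)^{-1}$ makes up for this loss.
\item A plate wave of wave number $\xi$ is damped at a rate of order $|\xi|^2/(1+|\xi|^2)^2$. This tends to zero at high frequencies, so the dissipation does not control the top-order energy. In unbounded domains low frequencies are also weakly damped.
\end{itemize}

We settle this regime by an argument that is uniform in both parameters. It therefore also yields the singular limits between the four models, for all time. It applies to quadratic nonlinearities in every dimension and to exterior domains, half-spaces and wave-guides. It needs no geometric condition and no $L^1$ or weighted assumption on the data.

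We take the elastic moment $K(\Delta w)$ as an unknown. The nonlinearity is then a single scalar coefficient in front of a time derivative, and differentiation in time causes no loss. Each time derivative returns one spatial derivative, uniformly in $\gamma$ and $\tau$. For the global theory we bound the energy of the $j$-th time derivative by the heat flux at the three levels $j-1$, $j$, $j+1$. The level below pays for low frequencies and the level above for high frequencies. With $N$ time derivatives available, this leads to the time weights $t^{\min\{j,N-j\}}$, and the nonlinear terms turn out to be integrable against them.

Several of the tools are established. Recovering space derivatives from time derivatives is the method of \cite{DH,Ka,JR}, also used in \cite{LPW2}. Our multipliers are related to those of \cite{LPW2,MRSV}. Combining a bounded top-order energy with decaying lower-order energies appears in the work of Liu and Kawashima \cite{LK} on a frictionally damped plate and of Guo and Tice \cite{GT} on viscous surface waves.

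We require more derivatives than the papers in Table \ref{tab}, and we do not recover their exponential rates, which cannot hold uniformly in the parameters. Other boundary conditions and the formation of singularities from large data are not considered.

Section \ref{s:main} states the results, and Section \ref{s:trans} rewrites the system. Sections \ref{s:loc} and \ref{s:glob} contain the local and the global theory. Section \ref{s:lim} treats the singular limits, and Section \ref{s:cauchy} the Cauchy problem in Sobolev spaces. The linearized equations are solved in the appendix.

\section{Main Results}\label{s:main}

The following hypotheses are in force throughout.

\begin{assumption}\label{ass}
\begin{enumerate}
\item $\Omega=\R^d$, or $\Omega$ satisfies the uniform $C^l$-regularity condition of \cite{AF} for every $l$.
\item $K\in C^\infty(\R)$, $K(0)=0$, $K'>0$ and $K(\R)=\R$.
\item $(\gamma,\tau)\in[0,1]^2$, and $f\in C^\infty([0,\infty);H^l(\Omega))$ for every $l$.
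\end{enumerate}
\end{assumption}

The small-data results only involve $K$ near $0$. They therefore apply to every smooth $K$ with $K(0)=0$ and $K'(0)>0$.

Put $k=\lfloor d/2\rfloor+1$. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(\Omega)$. A subscript $j$ on an unknown, a coefficient or the load means $\partial_t^j$. Let
\[
U=(z,v,\theta,\q)=(\Delta w,w_t,\theta,\q),\qquad
|U|^2=\|z\|^2+\|v\|^2+\gamma\|\nabla v\|^2+\|\theta\|^2+\tau\|\q\|^2,
\]
and, at a fixed time,
\[
\|h\|_{(n)}=\sum_{j=0}^n\|\partial_t^jh\|_{H^{n-j}},\qquad
\cN_n=\sum_{j=0}^n|U_j|+\|(z,v,\theta)\|_{(n)}.
\]

\begin{definition}\label{def}
A solution of \eqref{p1}--\eqref{p4} on a time interval $I$ has \emph{order $N$} if $w\in C^1(I;H^2\cap H^1_0)$ and
\[
z,v,\theta\in C^{N-1}(I;H^1_0)\cap\bigcap_{j=0}^NC^j(I;H^{N-j}),\qquad
\q\in C^{N-1}(I;L^2),\qquad \gamma\nabla v,\ \tau\q\in C^N(I;L^2).
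\]
The data are \emph{admissible of order $N$} if $w^0\in H^2\cap H_0^1$ and $U^0=(\Delta w^0,w^1,\theta^0,\q^0)$ is the first term of a sequence $U^0,\dots,U^N$, with $U^j$ in the spaces just required of $U_j(0)$, such that for $0\le j<N$
\begin{equation}\label{rec}
\begin{aligned}
z^{j+1}&=\Delta v^j,& (1-\gamma\Delta)v^{j+1}&=f_j(0)-\Delta(y^j+\alpha\theta^j),\\
\theta^{j+1}&=\alpha\Delta v^j-\DIV\q^j,& \tau\q^{j+1}&=-\q^j-\nabla\theta^j .
\end{aligned}
\end{equation}
Here $y^j$ is the expression in $z^0,\dots,z^j$ that the chain rule gives for $\partial_t^jK(z)$.
\end{definition}

These are the usual compatibility conditions, and they determine $\cN_N(0)$. In $\R^d$ they hold whenever $U^0\in H^{2N}$. In a domain they hold, for example, for all $C_c^\infty$ data if $\gamma=0$ and $f=0$. For all parameters they hold at every state reached from rest under a load that vanishes near $t=0$.

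\begin{theorem}[Local well-posedness]\label{t:loc}
Let $N\ge k+2$ and let the data be admissible of order $N$. There is a unique solution of order $N$ on a maximal interval $[0,T_{\max})$, and the following hold.
\begin{enumerate}
\item For each $M$ there are $T,C>0$, independent of $(\gamma,\tau)$, such that $\cN_N(0)+\sup_{t\le1}\|f\|_{(N)}\le M$ implies $T_{\max}>T$ and $\cN_N\le C$ on $[0,T]$. In particular, if $T_{\max}<\infty$, then $\cN_N(t)\to\infty$ as $t\nearrow T_{\max}$.
\item If the data are admissible of a higher order, the solution has that order on $[0,T_{\max})$.
\item Among solutions with a common bound for $\cN_N$ on a compact time interval, $U^0\mapsto U(t)$ is Lipschitz continuous in the norm $|\cdot|$.
\end{enumerate}
\end{theorem}

The next theorem is the main result.

\begin{theorem}[Global existence and decay]\label{t:glob}
Let $f=0$ and let $N\ge2k+3$ be odd. There are $\delta,C>0$, depending only on $\Omega,K,\alpha,N$, with the following property. For all $(\gamma,\tau)\in[0,1]^2$ and all data admissible of order $N$ with $\cN_N(0)<\delta$, the solution is global. For $j+l\le N$ and $t\ge0$ it satisfies
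\begin{align}
|U_j(t)|+\|(z_j,v_j,\theta_j)(t)\|_{H^l}&\le C(1+t)^{-\min\{j,\,N-j-l\}}\cN_N(0),\label{dec1}\\
\|(z,v,\theta)(t)\|_{L^\infty}&\le C(1+t)^{-1/6}\cN_N(0).\label{dec2}
\end{align}
If Poincar\'e's inequality holds in $H^1_0(\Omega)$, in particular if $\Omega$ is bounded, then also
\begin{equation}\label{dec3}
\cN_n(t)\le C(1+t)^{-(N-n)}\cN_N(0),\qquad 1\le n\le N.
\end{equation}
\end{theorem}

\begin{remark}
The exponents in \eqref{dec1} with $l=0$ and in \eqref{dec3} are those of the linear problem with $\gamma=0<\tau$. For $K(z)=z$ and a spectral value $\mu$ of $-\Delta$, the characteristic equation is
\[
(\zeta^2+\mu^2)(\tau\zeta^2+\zeta+\mu)+\alpha^2\mu^2(\tau\zeta^2+\zeta)=0 .
\]
It has roots with $|\zeta|\asymp\mu$ and $-\operatorname{Re}\zeta\asymp\min\{\mu,\mu^{-1}\}$; cf.\ \cite{RU1}. Modes with $\mu\asymp1/t$ and $\mu\asymp t$ give the rates $t^{-j}$ and $t^{-(N-j)}$. We have not tried to optimize \eqref{dec2}.
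\end{remark}

As in \cite{LPW2}, only the physical energy needs to be small. The condition $K''(0)=0$ used there is not needed here.

\begin{corollary}[Small energy]\label{c:energy}
Let $f=0$ and let $N$ be as in Theorem \ref{t:glob}. For each $M$ there is $\delta_M>0$, independent of $(\gamma,\tau)$, such that Theorem \ref{t:glob} applies to all data admissible of order $N+1$ with $\cN_{N+1}(0)\le M$ and $|U^0|\le\delta_M$.
\end{corollary}

For two parameter pairs put $\eta=|\gamma-\tilde\gamma|+|\tau-\tilde\tau|$. Tildes refer to the second pair, and $|\cdot|$ is the norm belonging to the first.

\begin{theorem}[Singular limits]\label{t:lim}
Let $N$ and $\delta$ be as in Theorem \ref{t:glob}.
\begin{enumerate}
\item Any two solutions given by Theorem \ref{t:glob} satisfy, with $C$ independent of the parameters,
\[
\sup_{t\ge0}|U(t)-\tilde U(t)|+\|\q-\tilde\q\|_{L^2(0,\infty;L^2)}\le C\big(|U^0-\tilde U^0|+\eta\,\tilde\cN_N(0)\big).
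\]
\item Let the data vanish, and let $f$ be a load of any size with time support in $(0,T_0)$. Let $\mathcal P$ be the set of $(\gamma,\tau)$ for which the solution reaches $\cN_N(T)<\delta$ at some $T\ge T_0$, and is therefore global. Then $\mathcal P$ is relatively open in $[0,1]^2$. For $(\tilde\gamma,\tilde\tau)\in\mathcal P$,
\[
\sup_{t\ge0}|U(t)-\tilde U(t)|=O(\eta)\qquad\text{as }\eta\to0 .
\]
If $\sup_t\|f\|_{(N)}$ is small enough, depending on $T_0$, then $\mathcal P=[0,1]^2$.
\end{enumerate}
\end{theorem}

In part 1, the bound on $\cN_N(0)$ means that the data are well prepared as $\tau\to0$. In part 2 this is automatic. Taking $\tilde\gamma=\tilde\tau=0$, part 2 says that a possibly large motion of the parabolic model that settles down persists for all time when second sound and rotational inertia are switched on.

The classes of Definition \ref{def} are invariant under the flow, but they are defined through time derivatives. For the Cauchy problem left open in \cite{RU2}, we also obtain well-posedness in the ordinary Sobolev spaces, with no loss of regularity.

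\begin{theorem}[Cauchy problem]\label{t:cauchy}
Let $\Omega=\R^d$, $\gamma=0<\tau$, $f=0$, and let $s>d/2+2$ be real. For $w^0\in H^{s+2}$ and $w^1,\theta^0,\q^0\in H^s$ there is a unique solution with $U\in C([0,T];H^s)$. The time $T>0$ can be chosen uniformly for $U^0$ in a ball of $H^s$, and $U^0\mapsto U$ is continuous from that ball to $C([0,T];H^s)$.

If $s\ge2N$, with $N$ as in Theorem \ref{t:glob}, and $\|U^0\|_{H^{2N}}$ is small enough, then the solution is global, satisfies \eqref{dec1}--\eqref{dec2}, and $\sup_{t\ge0}\|U(t)\|_{H^s}\le C\|U^0\|_{H^s}$.
\end{theorem}

Except in Theorem \ref{t:cauchy} and its proof, constants never depend on $\gamma$ or $\tau$.

\section{Equivalent Transformation}\label{s:trans}

We use three standard inequalities, with integer indices:
\begin{align}
\|gh\|_{H^l}&\le C\|g\|_{H^{l_1}}\|h\|_{H^{l_2}}&&(l_1,l_2\ge l\ge0,\ \ l_1+l_2-l\ge k),\label{prod}\\
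\|\nabla h\|_{H^{l-1}}&\le C\big(\|\Delta h\|_{H^{l-2}}+\|\nabla h\|\big)&&(h\in H^1_0,\ l\ge2),\label{ell}\\
\|h\|_{\infty}&\le C\big(\|h\|^{2/3}\|\nabla h\|^{1/3}+\|\nabla h\|_{H^{k-1}}\big)&&(h\in H^k\cap H^1_0).\label{sob}
\end{align}
Estimate \eqref{ell} includes the assertion $h\in H^l$. It follows by summing local elliptic estimates over a uniform cover. The local $L^2$ norm of $h$ is removed by Poincar\'e's inequality, after subtracting the mean on interior balls and by the boundary condition on boundary patches. For \eqref{sob}, Sobolev's embedding on interior cones gives $\|h\|_\infty\le C(\|h\|_{L^p}+\|\nabla h\|_{H^{k-1}})$ with $\frac1p=\frac12-\frac1{3d}$. One then applies the Gagliardo--Nirenberg inequality to the zero extension of $h$.

Introduce
\[
Z=K^{-1},\quad y=K(z),\quad b=Z'(y),\quad m=y+\alpha\theta,\quad u=(y,v,\theta),\quad Y=(y,v,\theta,\q).
\]
The system becomes
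\begin{equation}\label{sys}
b\,y_t=\Delta v,\quad v_t-\gamma\Delta v_t+\Delta m=f,\quad
\theta_t+\DIV\q=\alpha\Delta v,\quad \tau\q_t+\q+\nabla\theta=0,
\end{equation}
with $u=0$ on $\partial\Omega$. Conversely, $w=w^0+\int_0^tv$ satisfies $\Delta w=Z(y)$ and solves the original problem.

By \eqref{prod} and the usual composition estimate, for smooth $\varphi$, $n\ge k$ and $n'\le n$ we have
\[
\|\varphi(y)h\|_{(n')}\le C(\|y\|_{(n)})\|h\|_{(n')}.
\]
Hence $z$ and $y$ may be exchanged in Definition \ref{def}. Where $\cN_N$ is bounded, they may also be exchanged in $\cN_n$, $n\le N$, up to constants.

Let $A$ be the negative Dirichlet Laplacian. Let $\cH$ be the Hilbert space with norm $|Y|$ and inner product $\langle\cdot,\cdot\rangle$. Its second factor is $H^1_0$ if $\gamma>0$ and $L^2$ if $\gamma=0$; its last factor is omitted if $\tau=0$. Define
\[
\cA Y=\big(-\Delta v,\ (1+\gamma A)^{-1}\Delta m,\ \DIV\q-\alpha\Delta v,\ \tau^{-1}(\q+\nabla\theta)\big).
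\]
The domain $D(\cA)$ consists of those $Y$ with $u\in(H^1_0)^3$ and $\q,\DIV\q,\Delta v\in L^2$. If $\gamma=0$ we also require $\Delta m\in L^2$. If $\tau=0$ we set $\q=-\nabla\theta$ and drop the last component. With $P=\operatorname{diag}(b,1,1,1)$ and $F=(0,(1+\gamma A)^{-1}f,0,0)$, system \eqref{sys} reads
\begin{equation}\label{abs}
PY_t+\cA Y=F .
\end{equation}
Note that $|F|\le\|f\|$. For $Y,\tilde Y\in D(\cA)$, integration by parts gives
\begin{equation}\label{form}
\langle\cA Y,\tilde Y\rangle=(\nabla v,\nabla\tilde m)-(\nabla m,\nabla\tilde v)+(\nabla\theta,\tilde\q)-(\q,\nabla\tilde\theta)+(\q,\tilde\q).
\end{equation}

\begin{lemma}\label{l:acc}
$\cA$ is m-accretive, and $\langle\cA Y,Y\rangle=\|\q\|^2$.
\end{lemma}

\begin{proof}
The identity follows from \eqref{form}. To solve $Y+\cA Y=(g^1,\dots,g^4)$, put $y=g^1-Av$ and $\q=(\tau g^4-\nabla\theta)/(1+\tau)$. The other two equations become
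\begin{align*}
(1+\gamma A)v+A^2v-\alpha A\theta&=(1+\gamma A)g^2+Ag^1,\\
\theta+\tfrac1{1+\tau}A\theta+\alpha Av&=g^3-\tfrac{\tau}{1+\tau}\DIV g^4 .
\end{align*}
The coupling is skew, so the Lax--Milgram lemma gives a weak solution $(v,\theta)\in D(A)\times H^1_0$. The first equation says $Am=(1+\gamma A)(v-g^2)$. Thus $m\in H^1_0$, and $m\in D(A)$ if $\gamma=0$. The second gives $\DIV\q\in L^2$. Hence $Y\in D(\cA)$.
\end{proof}

The quantities to be estimated are
\[
e_j=|Y_j|,\qquad D_j^2=\|\nabla m_j\|^2+\|\nabla v_j\|^2+\|\nabla\theta_j\|^2+\|\q_j\|^2 .
\]

\begin{lemma}[Recovery of space derivatives]\label{l:space}
Let $Y\in C^n(I;\cH)\cap C^{n-1}(I;D(\cA))$ satisfy the last three equations of \eqref{sys}. Write $z_{j+1}=\Delta v_j$ and $\hat e_{j+1}=e_{j+1}+\|z_{j+1}\|+\|f_j\|$. Then
\begin{align}
D_j^2&\le C\big(e_j\hat e_{j+1}+\hat e_{j+1}^2\big)&&(j<n),\label{sp1}\\
\|\nabla u_j\|_{H^{l-1}}&\le C\Big(D_j+\|f_j\|_{H^{l-2}}+\sum_{i=1,2}\|(u_{j+i},z_{j+i})\|_{H^{l-2}}\Big)&&(l\ge2,\ j+l\le n).\label{sp2}
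\end{align}
\end{lemma}

\begin{proof}
The equations give $|\cA Y_j|\le C\hat e_{j+1}$, so $\|\q_j\|^2\le Ce_j\hat e_{j+1}$ by Lemma \ref{l:acc}. Next, $\|\nabla v_j\|^2=-(z_{j+1},v_j)$ and $\|\nabla\theta_j\|\le\|\q_j\|+e_{j+1}$. Finally,
\[
\|\nabla m_j\|^2=(v_{j+1}-f_j,m_j)+\gamma(\nabla v_{j+1},\nabla m_j).
\]
This proves \eqref{sp1}. Estimate \eqref{sp2} follows from \eqref{ell} and
\begin{equation}\label{lap}
\begin{gathered}
\Delta v_j=z_{j+1},\qquad \Delta m_j=f_j-v_{j+1}+\gamma z_{j+2},\\
\Delta\theta_j=\theta_{j+1}-\alpha z_{j+1}+\tau(\theta_{j+2}-\alpha z_{j+2}).
\end{gathered}
\end{equation}
\end{proof}

With $\ee=(1,0,0,0)$, differentiation of \eqref{abs} in time gives
\begin{equation}\label{diff}
PY_{j+1}+\cA Y_j=F_j-r_j\ee,\qquad z_{j+1}=by_{j+1}+r_j,\qquad r_j:=\sum_{i=1}^j\binom ji b_i\,y_{j+1-i}.
\end{equation}
Here $r_0=0$. For $j\ge1$, the remainder $r_j$ is a linear combination of terms
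\begin{equation}\label{mono}
Z^{(p)}(y)\,y_{j_1}\cdots y_{j_p},\qquad p\ge2,\quad j_1\ge\dots\ge j_p\ge1,\quad j_1+\dots+j_p=j+1 .
\end{equation}
It contains no space derivative and no time derivative of order above $j$. This is why no derivative is lost.

\section{Local Well-Posedness: Proof of Theorem \ref{t:loc}}\label{s:loc}

We first compare two solutions, allowing different parameters.

\begin{lemma}\label{l:diff}
Let $Y,\tilde Y$ be solutions of order $N\ge k+2$ on $[0,T]$ with the same load and with parameters $(\gamma,\tau)$, $(\tilde\gamma,\tilde\tau)$. Put $\Theta=\int_0^T(\|y_1\|_\infty+\|\tilde y_1\|_\infty)\,dt$. Then
\[
\sup_{[0,T]}|Y-\tilde Y|+\|\q-\tilde\q\|_{L^2_tL^2_x}\le Ce^{C\Theta}\Big(|Y(0)-\tilde Y(0)|+\eta\|\tilde z_2\|_{L^1_tL^2_x}+\eta\|\tilde\q_1\|_{L^2_tL^2_x}\Big),
\]
where $C$ depends only on bounds for $\|y\|_\infty$ and $\|\tilde y\|_\infty$.
\end{lemma}

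\begin{proof}
The function $\tilde Y$ solves \eqref{sys} with coefficient $b$ and parameters $(\gamma,\tau)$, up to the errors $(b-\tilde b)\tilde y_1$, $(\tilde\gamma-\gamma)\tilde z_2$, $0$ and $(\tau-\tilde\tau)\tilde\q_1$ in the four equations. Subtracting and testing with $W=Y-\tilde Y$ gives
\[
\tfrac12\ddt\langle PW,W\rangle+\|\q-\tilde\q\|^2\le C(\|y_1\|_\infty+\|\tilde y_1\|_\infty)|W|^2+\eta\|\tilde z_2\||W|+\eta\|\tilde\q_1\|\|\q-\tilde\q\|.
\]
Apply the inequalities of Young and Gronwall.
\end{proof}

The case $\eta=0$ proves uniqueness and part 3 of Theorem \ref{t:loc}.

\medskip\noindent\emph{Step 1: The fixed-point map.} Let $M$ be as in part 1 and let $T\le1$. Let $\mathcal B$ be the set of functions $\bar y$ on $(0,T)\times\Omega$ with $\|\bar y\|_{(N)}\le R$ for a.e.\ $t$ and $\bar y_j(0)=y^j$ for $j<N$. By weak-$*$ compactness and interpolation, $\mathcal B$ is closed in $C([0,T];L^2)$. It is nonempty for $R\ge C(M)$. Indeed, extend the $y^j$ to $\R^d$ and take the function whose Fourier transform is
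\[
\chi\big(t\sqrt{1+|\xi|^2}\big)\sum_{j<N}\frac{t^j}{j!}\widehat{y^j}(\xi),
\]
where $\chi\in C_c^\infty(\R)$ equals $1$ near $0$. For $\bar y\in\mathcal B$, let $Y$ be the solution of the linear problem in Theorem \ref{t:lin}, and put $\mathcal F\bar y=y$.

\medskip\noindent\emph{Step 2: Self-mapping and contraction.} If $RT\le1$, then $\|\bar y\|_{(N-1)}\le C(M)$. Estimates \eqref{lin1} and \eqref{lin3} then give
\[
\sum_{j\le N}e_j+\|u\|_{(N)}\le C(M)e^{C(R)T}\big(1+C(R)T\big).
\]
Choose $R$ depending on $M$, and then $T$ with $C(R)T\le1$, so that $\mathcal F$ maps $\mathcal B$ into itself.

For $\bar y,\bar y^*\in\mathcal B$, the difference $W=Y-Y^*$ satisfies $W(0)=0$ and $\bar PW_t+\cA W=-(\bar b-\bar b^*)y_1^*\ee$. Since $\|y_1^*\|_\infty\le CR$, testing with $W$ gives $\sup|W|\le C(R)T\sup\|\bar y-\bar y^*\|$. Thus $\mathcal F$ is a contraction for small $T$. By Theorem \ref{t:lin}, its fixed point gives a solution of order $N$. The value of such a solution at any time is admissible, so the construction can be restarted. This proves existence and part 1.

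\medskip\noindent\emph{Step 3: Persistence of regularity.} Suppose that a solution has order $N+1$ on a bounded interval on which $\cN_N\le M$. We claim that
\begin{equation}\label{tame}
\|r_{N+1}\|\le C(M)(1+e_{N+1}).
\end{equation}
For $2\le i\le N$, the product $b_iy_{N+2-i}$ is bounded by \eqref{prod}, because its factors are bounded in $H^{N-i}$ and $H^{i-2}$. For $i=1$ and $i=N+1$ we use the $L^\infty$ bounds for $b_1$ and $y_1$. It remains to note that $b_{N+1}=\partial_t^N(Z''(y)y_1)$ equals $Z''(y)y_{N+1}$ plus products of factors bounded in $H^{N-i}$ and $H^{i-1}$, $1\le i\le N$. This proves \eqref{tame}.

Now \eqref{lin2} and Gronwall's inequality bound $e_{N+1}$. Estimate \eqref{lin1} at order $N+1$, whose constant depends only on $M$, then bounds $\cN_{N+1}$. The bound depends only on $M$, $\cN_{N+1}(0)$, $f$ and the length of the interval. Part 2 follows from part 1 by induction on the order. \qed

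\section{Global Existence and Decay: Proof of Theorem \ref{t:glob} and Corollary \ref{c:energy}}\label{s:glob}

In this section $f=0$ and $N\ge2k+3$ is odd. We consider a solution of order $N$ on $[0,T]$ with $\|y\|_\infty\le1$. By \eqref{lin2},
\begin{equation}\label{en}
\tfrac12\ddt\langle PY_j,Y_j\rangle+\|\q_j\|^2\le C\|y_1\|_\infty e_j^2+\|r_j\|e_j,\qquad 0\le j\le N.
\end{equation}
The first lemma transfers the dissipation from the heat flux to the other components.

\begin{lemma}[Observability from adjacent levels]\label{l:obs}
For $0\le j\le N-1$ there is an absolutely continuous function $L_j$ with $|L_j|\le C(e_j^2+D_j^2)$ and
\begin{equation}\label{obs}
D_j^2\le\ddt L_j+C\big(\|\q_j\|^2+\|\q_{j+1}\|^2\big)+C\big(\|r_j\|^2+\|r_j\|e_j+\|\nabla y\|_\infty^2e_j^2\big).
\end{equation}
Moreover,
\begin{equation}\label{int}
e_j^2\le C\big(D_{j-1}D_j+\|r_{j-1}\|^2\big),\qquad 1\le j\le N-1 .
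\end{equation}
\end{lemma}

\begin{proof}
For \eqref{int}, test \eqref{diff} at level $j-1$ with $Y_j$ and use \eqref{form}. We turn to \eqref{obs}.

\medskip\noindent\emph{Step 1: Four identities.} We have
\begin{align}
\alpha\|\nabla v_j\|^2&=-\ddt(\theta_j,v_j)+(\q_j,\nabla v_j)+(\nabla\theta_j,\nabla m_j-\gamma\nabla v_{j+1}),\label{i1}\\
\gamma\|\theta_{j+1}\|^2&=\gamma\ddt(\nabla\theta_j,\q_j-\alpha\nabla v_j)-\gamma(\nabla\theta_j,\q_{j+1}-\alpha\nabla v_{j+1}),\label{i2}\\
(\alpha z_{j+1}-\theta_{j+1},m_{j+1})&=-\ddt(\q_j,\nabla m_j)+(\q_{j+1},\nabla m_j),\label{i3}\\
\|\nabla m_j\|^2&=\ddt\big[(v_j,m_j)+\gamma(\nabla v_j,\nabla m_j)\big]-(v_j,m_{j+1})+\gamma(z_{j+1},m_{j+1}).\label{i4}
\end{align}
The first three come from testing $\theta_{j+1}+\DIV\q_j=\alpha\Delta v_j$ with $v_j$, $\gamma\theta_{j+1}$ and $m_{j+1}$. In \eqref{i1} we have also tested the plate equation at level $j$ with $\theta_j$. Identity \eqref{i4} is the plate equation tested with $m_j$. Only linear relations with constant coefficients enter, so mollification in time justifies the computation for $j=N-1$. Here $\q_N\in L^2_tL^2_x$ by Theorem \ref{t:lin}, also if $\tau=0$.

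\medskip\noindent\emph{Step 2: The velocity and the inertial terms.} Put $h=\|\q_j\|+\|\q_{j+1}\|$. The flux law and the plate equation give
\[
\|\nabla\theta_j\|\le h,\qquad \gamma\|\nabla v_{j+1}\|\le\|\nabla m_j\|.
\]
For the second bound, test with $v_{j+1}$ if $\gamma>0$. Write $g\preceq g'$ if $g\le Cg'+\ddt L$ for some $L$ with $|L|\le C(e_j^2+D_j^2)$. By \eqref{i1} and \eqref{i2},
\begin{equation}\label{o1}
\|\nabla v_j\|^2+\gamma\|\theta_{j+1}\|^2\preceq h^2+hD_j .
\end{equation}
Since $z_{j+1}=by_{j+1}+r_j$ and $m_{j+1}=y_{j+1}+\alpha\theta_{j+1}$, the left side of \eqref{i3} is at least
\[
C^{-1}\|y_{j+1}\|^2-C\big(\|\theta_{j+1}\|^2+\|r_j\|^2\big).
\]
Multiplying by $\gamma$ and using \eqref{o1}, we get $\gamma\|y_{j+1}\|^2\preceq h^2+hD_j+\|r_j\|^2$. Therefore
\begin{equation}\label{o2}
\gamma(z_{j+1},m_{j+1})\preceq h^2+hD_j+\|r_j\|^2 .
\end{equation}

\noindent\emph{Step 3: The moment.} Let $a=1/b$. Substitute $y_{j+1}=a(\Delta v_j-r_j)$ and $\theta_{j+1}=\alpha\Delta v_j-\DIV\q_j$ to obtain
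\begin{align*}
-(v_j,m_{j+1})&=\big((a+\alpha^2)\nabla v_j,\nabla v_j\big)+(v_j\nabla a,\nabla v_j)+(av_j,r_j)-\alpha(\q_j,\nabla v_j)\\
&\le C\big(\|\nabla v_j\|^2+h^2+\|\nabla y\|_\infty^2e_j^2+\|r_j\|e_j\big).
\end{align*}
Insert this in \eqref{i4} and use \eqref{o1} and \eqref{o2}. The result is
\[
D_j^2\preceq h^2+hD_j+\|r_j\|^2+\|r_j\|e_j+\|\nabla y\|_\infty^2e_j^2 .
\]
Young's inequality now gives \eqref{obs}.
\end{proof}

We next choose the weights. Let $\jt=1+\varepsilon t$, where $\varepsilon\in(0,1]$ will be fixed later. Define
\[
\rho_j=\begin{cases}N-\max\{j,1\}&\text{if Poincar\'e's inequality holds in }H^1_0(\Omega),\\ \min\{j,N-j\}&\text{otherwise,}\end{cases}
\]
and $\nu_j=\min\{\rho_j,\rho_{j+1}\}$. In both cases
\begin{equation}\label{rho}
\min\{j,N-j\}\le\rho_j\le N-j,\qquad |\rho_{j+1}-\rho_j|\le1,
\end{equation}
and
\begin{equation}\label{nu}
\nu_{j-1}+\nu_j=2\rho_j-1,\qquad 1\le j\le N-1.
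\end{equation}
In the second case, \eqref{nu} uses that $N$ is odd. With $\lambda(j,l)=\min\{j,N-j-l\}$, put
\[
X^2=\sum_{j=0}^N\Big(\sup_{[0,T]}\jt^{2\rho_j}e_j^2+\int_0^T\jt^{2\rho_j}\|\q_j\|^2dt\Big),\qquad
S=\max_{j+l\le N}\sup_{[0,T]}\jt^{\lambda(j,l)}\|u_j\|_{H^l}.
\]
Below, $C$ is independent of $\varepsilon$ and $T$, while $C_\varepsilon$ may depend on $\varepsilon$.

\begin{lemma}[Weighted nonlinear estimates]\label{l:non}
There is $\delta_0>0$, independent of $\varepsilon$ and $T$, such that $X+S\le\delta_0$ implies $S\le CX$ and, on $[0,T]$,
\begin{align}
\|z_j\|_{H^l}&\le CX\jt^{-\lambda(j,l)}&&(j+l\le N),\label{n1}\\
\|\nabla u_j\|_{H^{l-1}}&\le CX\jt^{-\min\{j+1/2,\,N-j-l\}}&&(l\ge1,\ j+l\le N),\label{n2}\\
\|u_j\|_\infty&\le CX\jt^{-\min\{j+1/6,\,N-j-k\}}&&(j+k\le N),\label{n3}\\
\|\nabla u\|_\infty&\le C\big(D_0+X\jt^{-1}\big),\label{n4}\\
\|r_j\|&\le CX^2\jt^{-\rho_j-7/6}&&(j\le N).\label{n5}
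\end{align}
\end{lemma}

\begin{proof}
\emph{Step 1: The curvature.} We show that
\begin{equation}\label{zj}
\|z_j\|_{H^l}\le C\big(\|y_j\|_{H^l}+S^2\jt^{-\lambda(j,l)}\big),\qquad j+l\le N.
\end{equation}
Smooth functions of $y$ are bounded multipliers on $H^l$. This deals with $j=0$ and with the term $by_j$ in $z_j=by_j+r_{j-1}$.

Consider a product \eqref{mono} with $j_1+\dots+j_p=j$. Estimate $y_{j_1}$ in $H^l$ and the other factors in $H^{l'}$, where $l'=\max\{l,k\}$. This is allowed because $k\le N/2$ and $j_i\le N/2$ for $i\ge2$. The resulting decay exponent is
\[
\lambda(j_1,l)+\sum_{i\ge2}\lambda(j_i,l'),
\]
a sum of nonnegative terms. If each term equals $j_i$, the sum is $j$. If some term equals $N-j_i-l$, the sum is at least $N-j-l$. Otherwise the first term is $j_1$ and another is $N-j_i-k$, so the sum is at least $N-k\ge N/2$. In each case it is at least $\lambda(j,l)$. This proves \eqref{zj}.

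\medskip\noindent\emph{Step 2: Space derivatives.} Put $X'=X+S^2$. By \eqref{rho} and \eqref{zj}, we have $e_j+\|z_j\|\le CX'\jt^{-\lambda(j,0)}$. Using \eqref{sp1} separately for $j<(N-1)/2$ and for $j\ge(N-1)/2$, we find
\[
D_j\le CX'\jt^{-\min\{j+1/2,\,N-j-1\}} .
\]
Induction on $l$, using \eqref{sp2} and \eqref{zj}, now gives
\begin{gather*}
\|\nabla u_j\|_{H^{l-1}}\le C\big(D_j+X'\jt^{-\min\{j+1,\,N-j-l\}}\big),\\
\|(u_j,z_j)\|_{H^l}\le CX'\jt^{-\lambda(j,l)}.
\end{gather*}
Thus $S\le C(X+S^2)$, and $S\le CX$ if $\delta_0$ is small. Estimates \eqref{n1} and \eqref{n2} follow. The case $j=0$, $l=k+1$ gives \eqref{n4}. Estimate \eqref{n3} follows from \eqref{sob} and \eqref{n2}.

\medskip\noindent\emph{Step 3: The remainders.} In \eqref{mono}, estimate $y_{j_1}$ in $L^2$ and the other factors by \eqref{n3}. This is allowed because $j_i\le(N+1)/2\le N-k$ for $i\ge2$. The product is at most $CX^2\jt^{-\omega}$, where
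\[
\omega=\rho_{j_1}+\sum_{i\ge2}\min\{j_i+\tfrac16,\,N-j_i-k\}.
\]
If each minimum is attained by its first entry, then by \eqref{rho}
\[
\omega\ge\rho_{j_1}+(j+1-j_1)+\tfrac16\ge\rho_j+\tfrac76 .
\]
Otherwise, for some $i\ge2$, the minimum is $N-j_i-k$ and $2j_i\ge N-k$. Then $\rho_{j_1}+j_1\ge\min\{2j_1,N\}\ge N-k$. Consequently
\[
\omega\ge2N-2k-j_1-j_i\ge(N-j)+(N-2k-1)\ge\rho_j+2 .
\]
This proves \eqref{n5}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:glob}]
Assume $X+S\le\delta_0$, and put
\[
\cD^2=\sum_{j=0}^{N-1}\int_0^T\jt^{2\nu_j}D_j^2\,dt,\qquad
\cJ^2=\sum_{j:\,\rho_j>0}\int_0^T\jt^{2\rho_j-1}e_j^2\,dt .
\]

\noindent\emph{Step 1: Three inequalities.} Multiply \eqref{en} by $\jt^{2\rho_j}$ and integrate. The derivative of the weight carries a factor $\varepsilon$, and it vanishes if $\rho_j=0$. By \eqref{n3}, $\|y_1\|_\infty\le CX\jt^{-7/6}$. Together with \eqref{n5}, this gives
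\begin{equation}\label{g1}
X^2\le C\cN_N(0)^2+C\varepsilon\cJ^2+C_\varepsilon X^3 .
\end{equation}

Next multiply \eqref{int} by $\jt^{2\rho_j-1}$ and use \eqref{nu}. By \eqref{n5} and \eqref{rho}, $\jt^{2\rho_j-1}\|r_{j-1}\|^2\le CX^4\jt^{-4/3}$. The index $j=N$ does not occur in $\cJ$. The index $j=0$ occurs only if Poincar\'e's inequality holds, and then $e_0\le CD_0$ and $\nu_0=\rho_0$. Hence
\begin{equation}\label{g2}
\cJ^2\le C\cD^2+C_\varepsilon X^4 .
\end{equation}

Finally multiply \eqref{obs} by $\jt^{2\nu_j}$ and integrate by parts in time. By \eqref{sp1}, $|L_j|\le C(e_j^2+e_{j+1}^2+\|r_j\|^2)$. Since $\nu_j\le\rho_j$ and $\nu_j\le\rho_{j+1}$, the endpoint terms and the flux terms are at most $CX^2$. The derivative of the weight contributes at most $C\varepsilon(\cJ^2+\cD^2)$, because $\nu_j>0$ implies $\rho_j>0$. By \eqref{n4},
\begin{equation}\label{grad}
\int_0^T\|\nabla u\|_\infty^2\,dt\le C\cD^2+C_\varepsilon X^2 .
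\end{equation}
Using \eqref{n5} for the terms containing $r_j$, we obtain
\begin{equation}\label{g3}
\cD^2\le CX^2+C\varepsilon(\cJ^2+\cD^2)+CX^2\cD^2+C_\varepsilon X^3 .
\end{equation}

\noindent\emph{Step 2: Closing the estimate.} For small $\varepsilon$ and $\delta_0$, inequalities \eqref{g2} and \eqref{g3} give $\cD^2+\cJ^2\le CX^2+C_\varepsilon X^3$. Then \eqref{g1} becomes
\[
X^2\le C\cN_N(0)^2+C\varepsilon X^2+C_\varepsilon X^3 .
\]
Fix $\varepsilon$ with $C\varepsilon\le\frac14$. Then fix $\delta_1\le\delta_0$ with $C_\varepsilon\delta_1\le\frac14$, and so small that $S\le\delta_1$ implies $\|y\|_\infty\le1$. We have shown that
\[
X+S\le\delta_1\quad\Longrightarrow\quad X+S+\cD\le C\cN_N(0).
\]
The quantity $X+S$ is continuous in $T$ and at most $C\cN_N(0)$ at $T=0$. If $\delta$ is small, the conclusion therefore holds for all $T<T_{\max}$. In particular $\cN_N$ stays bounded, so $T_{\max}=\infty$ by Theorem \ref{t:loc}.

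Estimates \eqref{dec1} and \eqref{dec2} follow from Lemma \ref{l:non}. If Poincar\'e's inequality holds, then $\rho_j\ge N-n$ for $j\le n$ and $n\ge1$, and \eqref{dec3} follows from \eqref{lin1}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:energy}]
By Theorem \ref{t:loc}, $\cN_{N+1}\le C(M)$ on an interval $[0,T(M)]$. Lemma \ref{l:diff} with $\tilde Y=0$ gives $e_0\le C(M)|U^0|$ there. Interpolation in time yields $e_j\le C(M)|U^0|^{1-j/(N+1)}$. By \eqref{lin1}, $\cN_N(0)\le C(M)|U^0|^{1/(N+1)}$, which is less than $\delta$ if $\delta_M$ is small.
\end{proof}

\section{Singular Limits: Proof of Theorem \ref{t:lim}}\label{s:lim}

For the solutions of Theorem \ref{t:glob}, Section \ref{s:glob} shows that
\[
\int_0^\infty\big(\|y_1\|_\infty+\|z_2\|\big)\,dt+\|\q_1\|_{L^2(0,\infty;L^2)}\le C\cN_N(0).
\]
Thus Lemma \ref{l:diff} holds with a constant independent of $T$. This is part 1.

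For part 2, let $(\tilde\gamma,\tilde\tau)\in\mathcal P$, with $\tilde\cN_N(T)<\delta$, and put $M=1+\max_{[0,T]}\tilde\cN_N$. The zero data are admissible of every order, so all solutions considered are smooth. We extend them by zero to $t<0$. The following continuation argument is of a kind familiar from relaxation limits \cite{Yo}.

Let $[0,T']\subset[0,T]$ be an interval on which the solution with parameters $(\gamma,\tau)$ exists and satisfies $\cN_N\le M$. By Step 3 of Section \ref{s:loc} and Lemma \ref{l:diff},
\[
\cN_{N+1}\le C,\qquad |U-\tilde U|\le C\eta\qquad\text{on }[-1,T'],
\]
with $C$ independent of $\gamma$, $\tau$ and $T'$. Interpolation in time gives $|U_j-\tilde U_j|\le C\eta^{1/(N+1)}$ for $j\le N$. Interpolation in space then shows that $\|(z-\tilde z,v-\tilde v,\theta-\tilde\theta)\|_{(N)}$ is bounded by a constant times a positive power of $\eta$. Since $\tilde U$ is smooth, its norms depend continuously on the parameters used to define them. Hence $\cN_N-\tilde\cN_N\to0$ on $[0,T']$ as $\eta\to0$, uniformly in $t$ and $T'$.

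For small $\eta$ the bound $\cN_N\le M$ thus improves to $\cN_N\le M-\frac12$. By continuity and Theorem \ref{t:loc} we may take $T'=T$, and then $\cN_N(T)<\delta$. So $\mathcal P$ is open. Part 1, applied from time $T$, extends the bound $|U-\tilde U|\le C\eta$ to all $t$.

Finally, as long as $t\le T_0$ and $\cN_N\le1$, estimates \eqref{lin1} and \eqref{lin3} with $\bar y=y$ give $\cN_N\le C(T_0)\sup_t\|f\|_{(N)}$. For a small load it follows that $\cN_N(T_0)<\delta$ for all parameters. \qed

\section{The Cauchy Problem: Proof of Theorem \ref{t:cauchy}}\label{s:cauchy}

Let $\Omega=\R^d$, $\gamma=0$, $f=0$, and fix $\tau>0$. By \eqref{rec}, each time derivative costs at most two space derivatives. Thus $\cN_N\le C(\|U\|_{H^{2N}})\|U\|_{H^{2N}}$. For data in $H^\infty$, Theorem \ref{t:loc} and \eqref{p3} give a solution with values in $H^\infty$, which continues as long as its Sobolev norms stay bounded. Put
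\[
\Lambda=\|\nabla^2z\|_\infty+\|\Delta v\|_\infty+\|\nabla(z,\theta)\|_\infty^2 .
\]
We remove the loss of a space derivative by a weight that depends on the order of differentiation. This device is used for the Euler--Korteweg system in \cite{BDD}.

\begin{lemma}\label{l:gauge}
Let $\ell\ge1$ be an integer. Every $H^\infty$ solution satisfies
\[
\|U(t)\|_{H^{2\ell}}\le C\exp\Big(C\int_0^t\Lambda\Big)\|U^0\|_{H^{2\ell}},
\]
where $C$ depends on the solution only through $\sup_{[0,t]}\|z\|_\infty$.
\end{lemma}

\begin{proof}
Let $\psi=\theta-\alpha z$, $a=K'(z)$ and $c=a+\alpha^2$. Then
\[
m_t=c\Delta v-\alpha\DIV\q,\quad v_t=-\Delta m,\quad \psi_t=-\DIV\q,\quad
\tau\q_t+\q+\tfrac\alpha c\nabla m+\tfrac ac\nabla\psi=0 .
\]
For $(M,V,\Psi,Q)=\Delta^\ell(m,v,\psi,\q)$ we obtain $V_t=-\Delta M$, $\Psi_t=-\DIV Q$ and
\[
M_t=c\Delta V+2\ell\,\nabla c\cdot\nabla V-\alpha\DIV Q+R',\qquad
\tau Q_t+Q+\tfrac\alpha c\nabla M+\tfrac ac\nabla\Psi=R''.
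\]
In each term of $R'$ at least two derivatives fall on $c$. Moser's inequalities therefore give
\[
\|R'\|\le C\Lambda\|U\|_{H^{2\ell}},\qquad \|R''\|\le C\Lambda^{1/2}\|U\|_{H^{2\ell}}.
\]
With $\Phi(z)=\int_0^zK$, define
\[
\mathcal E=\int\big(2\Phi(z)+v^2+\theta^2+\tau|\q|^2\big)\,dx+\int c^{\ell-1}\big(M^2+cV^2+a\Psi^2+\tau c|Q|^2\big)\,dx .
\]
Since $m-\alpha\psi=K(z)+\alpha^2z$, this is comparable to $\|U\|_{H^{2\ell}}^2$. The first integral is nonincreasing. In half the derivative of the second, the terms of highest order combine to
\[
\int c^\ell(M\Delta V-V\Delta M)+2M\nabla(c^\ell)\cdot\nabla V\,dx=-\int MV\Delta(c^\ell)\,dx .
\]
The first-order coupling terms combine to
\[
\int Q\cdot\big(\alpha M\nabla(c^{\ell-1})+\Psi\nabla(ac^{\ell-1})\big)\,dx .
\]
The time derivatives of the weights are $O(\|\Delta v\|_\infty)$. Hence
\[
\mathcal E'+C^{-1}\|Q\|^2\le C\Lambda\mathcal E+C\|Q\|(\Lambda\mathcal E)^{1/2},
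\]
and so $\mathcal E'\le C\Lambda\mathcal E$.
\end{proof}

\noindent\emph{Step 1: Data in $H^s$.} We use the frequency envelope argument described in \cite{IT}. Let $\Pi_n$, $n\ge0$, be smooth Fourier cutoffs to $|\xi|\lesssim2^n$, and let $\Pi_{-1}=0$. Let $U^{[n]}$ be the solution with datum $\Pi_nU^0$. Fix an even integer $s_1>s$ and put
\[
\kappa_n=\sum_{i=0}^n2^{-(s_1-s)(n-i)}\|(\Pi_i-\Pi_{i-1})U^0\|_{H^s},\qquad\text{so that}\quad \sum_n\kappa_n^2\le C\|U^0\|_{H^s}^2 .
\]
Suppose that $\int_0^T\Lambda\le1$ for all $U^{[n]}$ with $n\le n_0$. Since $z_t=\Delta v$, the functions $z^{[n]}$ are then uniformly bounded. Lemmas \ref{l:diff} and \ref{l:gauge} give, on $[0,T]$,
\[
\|U^{[n]}-U^{[n-1]}\|\le C2^{-sn}\kappa_n,\qquad \|U^{[n]}-U^{[n-1]}\|_{H^{s_1}}\le C2^{(s_1-s)n}\kappa_n .
\]
By the Littlewood--Paley characterization of $H^s$,
\begin{equation}\label{env}
\|U^{[n]}-U^{[n']}\|_{C([0,T];H^s)}^2\le C\sum_{i>n'}\kappa_i^2,\qquad -1\le n'<n\le n_0 .
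\end{equation}
Since $s>d/2+2$, the case $n'=-1$ bounds $\Lambda$ in terms of $\|U^0\|_{H^s}$. By continuity, our supposition and \eqref{env} hold for some $T$ depending only on a bound for this norm, and not on $n_0$. The smooth solutions exist up to that time by Lemma \ref{l:gauge}.

Thus $U^{[n]}$ converges in $C([0,T];H^s)$ to a solution. The convergence is uniform for $U^0$ in compact subsets of $H^s$. Each $U^{[n]}$ depends continuously on $U^0$, by the same two lemmas and interpolation, and hence so does the limit. The proof of Lemma \ref{l:diff} with $\eta=0$ applies to solutions in $C([0,T];H^s)$ and gives uniqueness.

\medskip\noindent\emph{Step 2: Small data.} If $\|U^0\|_{H^{2N}}$ is small, Theorem \ref{t:glob} applies to every $U^{[n]}$. It suffices to prove $\int_0^\infty\Lambda\le C\cN_N(0)$ for these solutions, since \eqref{env} then holds for all $T$ with one constant.

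The terms $\|\Delta v\|_\infty=\|by_1\|_\infty$ and $\|\nabla(z,\theta)\|_\infty^2$ are covered by \eqref{n3} and \eqref{grad}. Since $|\nabla^2z|\le C(|\nabla^2y|+|\nabla y|^2)$, it remains to estimate $\nabla^2y$. By \eqref{lap}, $\Delta y$ is a linear combination of $v_1,\theta_1,z_1,\theta_2,z_2$. Moreover, $\nabla z_1=b\nabla y_1+Z''(y)y_1\nabla y$. Lemma \ref{l:non} and \eqref{prod} therefore give
\[
\|\Delta y\|\le CX\jt^{-1},\qquad\|\nabla\Delta y\|_{H^{k-1}}\le CX\jt^{-3/2}.
\]
By \eqref{sob} and Plancherel's theorem, $\|\nabla^2y\|_\infty\le CX\jt^{-7/6}$, which is integrable. Finally, $U^0$ is itself admissible of order $N$, and Lemma \ref{l:diff} identifies the limit with the solution of Theorem \ref{t:glob}. \qed

\appendix
\section{Well-Posedness for the Linearized Equations}

We use the following case of Kato's theorem on evolution equations with constant domain \cite{Ka}, \cite[Theorem A.3]{JR}.

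\begin{quote}
Let $\cA$ be m-accretive in a Hilbert space $\cH$. Let $P,B\colon[0,T]\to\mathcal L(\cH)$ and $G\colon[0,T]\to\cH$ be Lipschitz continuous, with $P(t)$ self-adjoint and uniformly positive. For each initial value in $D(\cA)$, the equation $PW_t+\cA W+BW=G$ has a unique solution in $C^1([0,T];\cH)\cap C([0,T];D(\cA))$.
\end{quote}
Kato's stability hypothesis holds because $P(t)^{-1}\cA$ is m-accretive for the inner product $\langle P(t)\cdot,\cdot\rangle$, which is Lipschitz in $t$.

Let $N\ge k+2$, and let the data be admissible of order $N$. Write $Y^j=(y^j,v^j,\theta^j,\q^j)$. Let $\bar y$ satisfy $\bar y_j(0)=y^j$ for $j<N$ and
\[
\|\bar y\|_{(N-1)}\le R_0,\qquad\|\bar y\|_{(N)}\le R\qquad\text{a.e.\ on }(0,T).
\]
Put $\bar b=Z'(\bar y)$ and $\bar P=\operatorname{diag}(\bar b,1,1,1)$. Define $\bar r_j$ as in \eqref{diff}, with $\bar b$ in place of $b$.

\begin{theorem}\label{t:lin}
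The problem $\bar PY_t+\cA Y=F$, $Y(0)=Y^0$, has a unique solution in $C^N([0,T];\cH)\cap C^{N-1}([0,T];D(\cA))$. For $j,n\le N$ it satisfies $Y_j(0)=Y^j$, $u_j\in C([0,T];H^{N-j})$, $\q_j\in L^2(0,T;L^2)$, and
\begin{gather}
\|u\|_{(n)}\le C(R_0)\Big(\sum_{j\le n}e_j+\|f\|_{(n)}\Big),\label{lin1}\\
\tfrac12\ddt\langle\bar PY_j,Y_j\rangle+\|\q_j\|^2=\tfrac12(\bar b_1y_j,y_j)-(\bar r_j,y_j)+(f_j,v_j),\label{lin2}\\
\sum_{j\le N}e_j(t)\le C(R_0)e^{C(R)t}\Big(\sum_{j\le N}e_j(0)+C(R)\int_0^t\|f\|_{(N)}\Big).\label{lin3}
\end{gather}
\end{theorem}

\begin{proof}
Kato's theorem gives a unique solution with
\begin{equation}\label{ind}
Y\in C^n([0,T];\cH)\cap C^{n-1}([0,T];D(\cA))
\end{equation}
for $n=1$. Assume \eqref{ind} for some $n\le N$. The differentiated equations at $t=0$ coincide with \eqref{rec}, so $Y_j(0)=Y^j$ for $j\le n$.

\medskip\noindent\emph{Step 1: Space regularity.} For $j\ge1$, the function $z_j$ of Lemma \ref{l:space} is $\Delta v_{j-1}=\bar by_j+\bar r_{j-1}$. If $j+l\le n'\le n$, then
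\begin{equation}\label{a1}
\|z_j\|_{H^l}\le C(R_0)\big(\|y_j\|_{H^l}+\|y\|_{(n'-1)}\big).
\end{equation}
Indeed, for $1\le i\le j-1$ we apply \eqref{prod} to $\bar b_i\in H^{N-1-i}$ and $y_{j-i}\in H^{l+i-1}$. This is possible because $N-2\ge k$.

We now argue by induction on $n'$ and, for fixed $n'$, on $l$. We use \eqref{sp1} for $l=1$ and \eqref{sp2} for $l\ge2$, together with \eqref{a1}. This proves \eqref{lin1} up to order $n$. The same induction gives $u_j\in C([0,T];H^{n-j})$, because $\bar b_i$ is continuous with values in $H^{N-1-i}$ and hence the right sides of \eqref{lap} are continuous in time.

\medskip\noindent\emph{Step 2: The energy identity.} Applying \eqref{prod} to $\bar b_i\in H^{N-i}$ and $y_{j+1-i}\in H^{i-1}$ gives
\begin{equation}\label{a2}
\|\bar r_j\|\le C(R)\|y\|_{(j)},\qquad j\le n .
\end{equation}
In particular, $\partial_t\bar r_{n-1}=\bar r_n-\bar b_1y_n$ is bounded in $L^2$. Let $W^h=h^{-1}(Y_{n-1}(\cdot+h)-Y_{n-1})$. This function is $C^1$ in $\cH$ and continuous in $D(\cA)$. For every $T'<T$, as $h\searrow0$,
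\begin{equation}\label{a3}
W^h\to Y_n\ \text{ in }C([0,T'];\cH),\qquad
\bar PW^h_t+\cA W^h\to F_n-\bar r_n\ee\ \text{ in }L^2(0,T';\cH).
\end{equation}
The energy identity for $W^h-W^{h'}$ shows that the flux components of $W^h$ converge in $L^2(0,T';L^2)$, also when $\tau=0$. Passing to the limit in the energy identity for $W^h$ gives \eqref{lin2} for $j=n$. For $j<n$ it follows directly by testing with $Y_j$.

\medskip\noindent\emph{Step 3: One more time derivative.} Suppose $n<N$, so that $Y^n\in D(\cA)$. Put
\[
B=n\bar P_t,\qquad G=F_n-(\bar r_n-n\bar b_1y_n)\ee .
\]
The operator $B$ is Lipschitz in time because $\bar b_2$ is bounded in $H^{N-2}\subset L^\infty$. The time derivative of $\bar r_n-n\bar b_1y_n$ is a combination of the products $\bar b_iy_{n+2-i}$ with $2\le i\le n+1$. Their factors are bounded in $H^{N-i}$ and $H^{i-2}$. By \eqref{prod}, $G$ is Lipschitz with values in $\cH$.

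Let $W$ be the solution of $\bar PW_t+\cA W+BW=G$, $W(0)=Y^n$, given by Kato's theorem. Apply the energy estimate to $W^h-W$ and use \eqref{a3}. In the limit,
\[
|Y_n(t)-W(t)|\le C\int_0^t|Y_n-W| .
\]
Thus $Y_n=W$. As $\cA$ is closed, \eqref{ind} holds with $n+1$ in place of $n$.

By induction we reach $n=N$. Finally, \eqref{lin3} follows by summing \eqref{lin2} over $j$ and applying \eqref{a2}, \eqref{lin1} and Gronwall's inequality.
\end{proof}

\end{document}
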